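\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,bbm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\me}{\mathfrak{m}_{\overline{\varepsilon}}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\maxSpec}{maxSpec}

\begin{document}

\title[Socles and discriminant ideals]{Socles of tensor products and discriminant ideals of Cayley-Hamilton Hopf algebras}
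\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an affine Hopf algebra that is a finite module over a central Hopf subalgebra, and assume that its identity fiber algebra has the Chevalley property. For irreducible modules $X$ and $W$ over the same fiber algebra, it is proved that $\dim\soc(X\otimes W^{*})/\dim(X\otimes W^{*})$ is the dimension of the semisimple quotient of the identity fiber divided by that of the given fiber. The proof is a short dimension count, valid in every characteristic. The theorems of Huang-Mi-Qi-Wu on the lowest discriminant ideal of a Cayley-Hamilton Hopf algebra follow directly. Module categories, the Frobenius-Perron theorem and the stability of Jacobson radicals under Hopf actions are not used.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be an affine Hopf algebra over an algebraically closed field $\kk$ which is a finite module over a central Hopf subalgebra $C$. The finite-dimensional quotients $H/\m H$, for $\m\in\maxSpec C$, are the \textit{fiber algebras} of $H$, and each irreducible $H$-module is a module over one of them. The fiber at the augmentation ideal $\me$ of $C$ is a Hopf algebra
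$$K:=H/\me H,$$
called the \textit{identity fiber algebra}. A Hopf algebra has the \textit{Chevalley property} \cite{AEG} if tensor products of its finite-dimensional irreducible modules are completely reducible.

Quantum groups at roots of unity supply many such pairs $(H,C)$ \cite{DP,DL}. In characteristic zero they are studied as \textit{Cayley-Hamilton Hopf algebras} $(H,C,\tr)$, following Procesi \cite{Pr} and De Concini-Procesi-Reshetikhin-Rosso \cite{DPRR}. The trace determines \textit{discriminant ideals} $D_{k}(H/C;\tr)$ of $C$. Brown-Yakimov \cite{BY} showed that their zero loci are
$$\cV_{k}=\{\m\mid \Sd(\m)<k\},\qquad\text{where }\ \Sd(\m):=\sum_{[W]\in\Irr(H/\m H)}(\dim W)^{2}.$$
The least $\ell$ with $\cV_{\ell}\neq\varnothing$ is the \textit{level} of the \textit{lowest discriminant ideal}. Mi-Wu-Yakimov \cite{MWY} determined $\ell$ and $\cV_{\ell}$ when $K$ is basic, and Huang-Mi-Qi-Wu \cite{HMQW} did so whenever $K$ has the Chevalley property. The purpose of this paper is to give a short and elementary proof of the latter result. It comes from the following formula.

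\begin{theorem}[Theorem \ref{thm-socle}]\label{intro-A}
Suppose that $K$ has the Chevalley property; the characteristic of $\kk$ is arbitrary. For every $\m\in\maxSpec C$ and all irreducible $H/\m H$-modules $X$ and $W$,
$$\frac{\dim\soc(X\otimes W^{*})}{\dim(X\otimes W^{*})}=\frac{\Sd(\me)}{\Sd(\m)}.$$
\end{theorem}

The left side is at most $1$, and it equals $1$ exactly when $X\otimes W^{*}$ is completely reducible. So the formula gives both the minimum of $\Sd$ and the points where it is attained. In terms of discriminant ideals, this is the main result of Huang-Mi-Qi-Wu \cite[Thms. 0.2 and 0.3]{HMQW}.

\begin{theorem}[proved in \S\ref{sec-pfB}]\label{intro-B}
Let $\operatorname{char}\kk=0$, and let $(H,C,\tr)$ be an affine Cayley-Hamilton Hopf algebra for which $K$ has the Chevalley property. Write $\Irr(K)=\{[V_{1}],\dots,[V_{r}]\}$.
\begin{itemize}
\item[(1)] The left and right winding automorphism groups of $H$ have the same orbit through $\me$, and this orbit lies in every non-empty $\cV_{k}$.
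\item[(2)] The level of the lowest discriminant ideal is $\ell=\FPdim(\Gr(K))+1$.
\item[(3)] For $\m\in\maxSpec C$, the following are equivalent.
\begin{itemize}
\item[(i)] $\m\in\cV_{\ell}$;
\item[(ii)] $W\otimes W^{*}\cong\bigoplus_{i=1}^{r}V_{i}^{\oplus\dim\Hom_{H}(V_{i}\otimes W,W)}$ for every irreducible $H/\m H$-module $W$;
\item[(iii)] $W\otimes W^{*}$ is completely reducible for every irreducible $H/\m H$-module $W$;
\item[(iv)] $W\otimes W^{*}$ is completely reducible for some irreducible $H/\m H$-module $W$.
\end{itemize}
\end{itemize}
\end{theorem}

Condition (iv) was added by Huang-Qi-Wu-Zhu \cite[Thm. 0.1]{HQWZ}, who build on \cite{HMQW}. The next theorem also follows from the formula. Its ``only if'' part is \cite[Thm. 0.4]{HMQW}, and its ``if'' part is in \cite[Thm. 0.3]{HQWZ}.

\begin{theorem}[proved in \S\ref{sec-pfC}]\label{intro-C}
Let $\operatorname{char}\kk=0$. An affine Cayley-Hamilton Hopf algebra $(H,C,\tr)$ has the Chevalley property if and only if $K$ has it and every discriminant ideal is $0$ or $C$.
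\end{theorem}

The proof of Theorem \ref{intro-B} in \cite{HMQW}, the only earlier one known to us, has three stages. First, the modules over each fiber are shown to form an indecomposable exact module category, which yields an irreducible $\mathbb{Z}_{+}$-module over $\Gr(K)$. Second, tensoring with an irreducible $K$-module is shown to preserve complete reducibility. This uses the stability of Jacobson radicals under semisimple Hopf actions, which is Linchenko's theorem \cite{Li} combined with that of Larson-Radford \cite{LR1,LR2}. Third, the Frobenius-Perron theorem is applied to the matrix of the regular element of $\Gr(K)$, and the trace of that matrix is estimated.

Here these stages are replaced by one observation. The function $M\mapsto\dim\soc(M\otimes W^{*})$ is subadditive on exact sequences, and its ratio to $\dim M$ cannot decrease when $M$ is tensored with an irreducible $K$-module. At a module where the ratio is largest, all of these inequalities become equalities. Beyond the definition of the Chevalley property, the proof of Theorem \ref{intro-A} uses only the tensor-Hom adjunction and the Artin-Wedderburn Theorem.

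Some ingredients have precedents. The module $(K/\Jac K)\otimes W$ and the adjunction are used in \cite{HMQW}, and the linking of any two irreducible modules of a fiber by a $K$-module is \cite[Thm. 3.1 (a)]{MWY}. The statement of Lemma \ref{lem-key} (2) is known. It is \cite[Prop. 3.9]{HMQW} in characteristic zero, it is close to results of Skryabin \cite[\S5]{Sk07}, and Heng-Stroi\'nski \cite{HS} derive it for all fusion categories from the theorem of Coulembier-Stroi\'nski-Zorman \cite{CSZ}. We prove it directly. Maximizing a normalized dimension is a familiar step in Frobenius-Perron theory, and Skryabin makes a similar extremal choice in \cite{Sk07}. To our knowledge, the formula and its proof are new.

In \S\ref{sec-prelim} we fix notation and recall standard facts. Theorem \ref{intro-A} is proved in \S\ref{sec-socle}. In \S\ref{sec-app} we deduce Theorems \ref{intro-B} and \ref{intro-C}, and add a short proof of the remaining result \cite[Thm. 0.1]{HMQW}.

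\section{Preliminaries}\label{sec-prelim}

The field $\kk$ is algebraically closed, and $\otimes$ and $\dim$ are taken over $\kk$. Modules over $H$ and over its fibers are finite-dimensional left modules. The socle $\soc M$ is the largest completely reducible submodule of $M$.

For a finite-dimensional algebra $B$, put $\overline{B}=B/\Jac B$. By the Artin-Wedderburn Theorem, $\overline{B}\cong\bigoplus_{[X]\in\Irr(B)}X^{\oplus\dim X}$ as a $B$-module. Hence Schur's Lemma gives, for every $B$-module $M$,
\begin{equation}\label{eq-AW}
\dim\Hom_{B}(\overline{B},M)=\dim\soc M,
\end{equation}
and, for every completely reducible $B$-module $M$,
\begin{equation}\label{eq-AW2}
\dim\Hom_{B}(M,\overline{B})=\dim M.
\end{equation}

\subsection{Module-finite Hopf algebras}
We work under the following hypothesis.
\begin{itemize}
\item[(F)] $H$ is an affine Hopf algebra, and it is a finite module over a central Hopf subalgebra $C$.
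\end{itemize}
Then $C$ is affine by the Artin-Tate Lemma, so each $\m\in\maxSpec C$ is the kernel of a character $\chi$ of $C$. The fiber $A=H/\m H$ is finite-dimensional, and it is nonzero by Nakayama's Lemma. Its modules are the $H$-modules on which $C$ acts through $\chi$. Note that $\Sd(\m)=\dim\overline{A}$ and $\Sd(\me)=\dim\overline{K}$.

The dual $W^{*}$ of an $H$-module has the action $(h\xi)(w)=\xi(S(h)w)$, where $S$ is the antipode. If $V$ is a $K$-module and $M,W$ are $A$-modules, then
$$V\otimes W\text{ is an $A$-module},\qquad M\otimes W^{*}\text{ is a $K$-module},$$
because $\varepsilon\ast\chi=\chi$ and $\chi\ast\chi S=\varepsilon$ on $C$. Identifying $M\otimes W^{*}$ with $\Hom_{\kk}(W,M)$ gives the usual adjunction, natural in $V$ and $M$:
\begin{equation}\label{eq-adj}
\Hom_{H}(V\otimes W,M)\cong\Hom_{H}(V,M\otimes W^{*}),\qquad f\mapsto\big(v\mapsto f(v\otimes-)\big).
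\end{equation}

\subsection{Cayley-Hamilton algebras and discriminant ideals}
Let $\operatorname{char}\kk=0$, let $C$ be a central Hopf subalgebra of $H$, and let $\tr:H\to C$ be a $C$-linear map with $\tr(ab)=\tr(ba)$. For $a\in H$, define $c_{i}(a)\in C$ by Newton's identities,
$$\sum_{i\geq0}c_{i}(a)(-z)^{i}=\exp\Big(-\sum_{j\geq1}\tr(a^{j})z^{j}/j\Big).$$
The triple $(H,C,\tr)$ is a \textit{Cayley-Hamilton Hopf algebra of degree $n$} if $\tr(1)=n$ and
\begin{equation}\label{eq-CH}
\sum_{i=0}^{n}(-1)^{i}c_{i}(a)a^{n-i}=0\quad\text{for all }a\in H.
\end{equation}
If $H$ is also affine, then it is a finite $C$-module \cite[Thm. 4.5 (a)]{DP}, so (F) holds.

The \textit{modified discriminant ideal} $MD_{k}(H/C;\tr)$ is generated by the determinants $\det(\tr(a_{i}b_{j}))_{i,j=1}^{k}$ with $a_{i},b_{j}\in H$. Those with $b_{i}=a_{i}$ for all $i$ generate the \textit{discriminant ideal} $D_{k}(H/C;\tr)$. We include the standard trace form argument for the result of Brown-Yakimov.

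\begin{lemma}[{\cite[Thm. 4.1 (b)]{BY}}]\label{lem-BY}
For an affine Cayley-Hamilton Hopf algebra, $D_{k}(H/C;\tr)$ and $MD_{k}(H/C;\tr)$ both have zero locus $\cV_{k}=\{\m\mid\Sd(\m)<k\}$.
\end{lemma}

\begin{proof}
Let $t:A\to\kk$ be the trace induced on $A=H/\m H$. The radical $I$ of the symmetric form $t(ab)$ is an ideal. If $a\in I$, then $t(a^{j})=0$ for all $j\geq 1$, so $a^{n}=0$ by \eqref{eq-CH}. Thus $I\subseteq\Jac A$.

Suppose that $t(a)\neq0$ for some $a\in\Jac A$. Let $b$ be the highest power of $a$ with $t(b)\neq0$. Then $c_{n}(b)=t(b)^{n}/n!\neq0$, so \eqref{eq-CH} makes the nilpotent element $b$ invertible, which is absurd. Hence $t(\Jac A)=0$ and $I=\Jac A$.

The form therefore has rank $\Sd(\m)$. If $k>\Sd(\m)$, all the above determinants vanish at $\m$. If $k\leq\Sd(\m)$, then $k$ non-isotropic vectors of an orthogonal basis give $\det(t(a_{i}a_{j}))\neq0$.
\end{proof}

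\subsection{The Frobenius-Perron dimension}
This notion is needed only to read the statement of Theorem \ref{intro-B} (2). A fusion ring $R$ with basis $\{b_{i}\}$ has a unique character $\FPdim$ that is positive on the basis \cite[Prop. 3.3.6]{EGNO}, and $\FPdim(R):=\sum_{i}\FPdim(b_{i})^{2}$. If $K$ has the Chevalley property, its completely reducible modules form a fusion category with Grothendieck ring $\Gr(K)$. The character in question is $\dim$, so
\begin{equation}\label{eq-FP}
\FPdim(\Gr(K))=\Sd(\me).
\end{equation}

\section{Socles and the square dimension function}\label{sec-socle}

In this section the characteristic of $\kk$ is arbitrary, (F) holds, and $K$ has the Chevalley property. We fix $\m\in\maxSpec C$ and write $A=H/\m H$.

\subsection{The socle formula}
Our goal is the following.

\begin{theorem}\label{thm-socle}
For all irreducible $A$-modules $X$ and $W$,
$$\frac{\dim\soc(X\otimes W^{*})}{\dim X\,\dim W}=\frac{\Sd(\me)}{\Sd(\m)}.$$
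\end{theorem}

For an irreducible $A$-module $W$ and any $A$-module $M$, put
$$s_{W}(M):=\dim\soc(M\otimes W^{*}).$$
Taking socles is left exact. So for each submodule $N\subseteq M$,
\begin{equation}\label{eq-sub}
s_{W}(M)\leq s_{W}(N)+s_{W}(M/N),
\end{equation}
with equality exactly when $\soc(M\otimes W^{*})\to\soc((M/N)\otimes W^{*})$ is onto. If $V$ is a completely reducible $K$-module, then so is $V\otimes\soc(M\otimes W^{*})$, by the Chevalley property. It lies in $V\otimes M\otimes W^{*}$, whence
\begin{equation}\label{eq-ten}
s_{W}(V\otimes M)\geq\dim V\cdot s_{W}(M).
\end{equation}

\begin{lemma}\label{lem-key}
\leavevmode
\begin{itemize}
\item[(1)] For each irreducible $A$-module $W$, the ratio $s_{W}(X)/\dim X$ has the same value $c_{W}$ for all irreducible $A$-modules $X$.
\item[(2)] If $V$ is a completely reducible $K$-module and $Y$ is an irreducible $A$-module, then $V\otimes Y$ is completely reducible.
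\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $c_{W}$ be the largest of these finitely many ratios, attained at $Y$ say. By \eqref{eq-sub} and induction on length, $s_{W}(L)\leq c_{W}\dim L$ for every $A$-module $L$. Let $V$ be a completely reducible $K$-module, and let $N$ be a submodule of $M=V\otimes Y$. By \eqref{eq-ten} and \eqref{eq-sub},
\begin{equation}\label{eq-chain}
c_{W}\dim M\leq s_{W}(M)\leq s_{W}(N)+s_{W}(M/N)\leq c_{W}\dim N+c_{W}\dim(M/N).
\end{equation}
The two ends agree, so equality holds throughout. In particular, every irreducible quotient of $V\otimes Y$ has ratio $c_{W}$. Every irreducible $A$-module $X$ is such a quotient: take $V=\soc(X\otimes Y^{*})\neq0$, whose inclusion in $X\otimes Y^{*}$ corresponds under \eqref{eq-adj} to a nonzero map $V\otimes Y\to X$.

(2) By (1), the equalities in \eqref{eq-chain} hold for all irreducible $Y$ and $W$. Let $N$ be a maximal submodule of $M=V\otimes Y$, and choose $W=M/N$. Equality in \eqref{eq-sub} says that
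$$\soc(M\otimes W^{*})\longrightarrow\soc(W\otimes W^{*})$$
is onto. Being a surjection of completely reducible modules, it splits. The map $\kk\to W\otimes W^{*}$ adjoint to $\mathrm{id}_{W}$ has its image in the socle, so it lifts to an $H$-linear map $\kk\to M\otimes W^{*}$. By \eqref{eq-adj}, this lift is an $H$-linear section $W\to M$ of the projection. Its image is an irreducible submodule not contained in $N$. Thus no maximal submodule of $M$ contains $\soc M$, and so $M=\soc M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-socle}]
By Lemma \ref{lem-key} (2), $\overline{K}\otimes W$ is completely reducible. Hence
\begin{align*}
\Sd(\me)\dim W&=\dim\Hom_{H}(\overline{K}\otimes W,\overline{A})&&\text{(by \eqref{eq-AW2})}\\
&=\dim\Hom_{H}(\overline{K},\overline{A}\otimes W^{*})&&\text{(by \eqref{eq-adj})}\\
&=s_{W}(\overline{A})&&\text{(by \eqref{eq-AW})}\\
&=c_{W}\Sd(\m).
\end{align*}
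The last step is Lemma \ref{lem-key} (1), applied to the irreducible summands of $\overline{A}$. Now substitute $c_{W}=s_{W}(X)/\dim X$.
\end{proof}

\subsection{The minimum of the square dimension function}
The left side of the formula is at most $1$, which gives the following.

\begin{corollary}\label{cor-min}
One has $\Sd(\m)\geq\Sd(\me)$. For any given irreducible $A$-modules $X$ and $W$, equality holds if and only if $X\otimes W^{*}$ is completely reducible.
\end{corollary}

\begin{remark}
The further bound $|\Irr(A)|\leq\Sd(\me)$ of \cite[Thm. 3.12]{HMQW} follows as well. Every irreducible $A$-module $X$ occurs in $\overline{K}\otimes W$, since $\dim\Hom_{H}(\overline{K}\otimes W,X)=s_{W}(X)>0$. Take $W$ of least dimension and compare dimensions.
\end{remark}

\begin{example}
Let $\xi$ be a primitive $n$th root of unity. The infinite Taft algebra $H$ has generators $g,x$, relations $g^{n}=1$ and $xg=\xi gx$, and coproduct $\Delta(g)=g\otimes g$, $\Delta(x)=x\otimes g+1\otimes x$. Take $C=\kk[x^{n}]$. Then $K$ is basic with $\Jac K=(x)$ and $\Sd(\me)=n$. Every other fiber is $\mathrm{M}_{n}(\kk)$. For its irreducible module $W$, Theorem \ref{thm-socle} gives $\dim\soc(W\otimes W^{*})=n$. This can be checked by hand. The element $x$ acts on $W\otimes W^{*}=\mathrm{M}_{n}(\kk)$ by $f\mapsto(xf-fx)g^{-1}$, so the socle is the centralizer of $x$, a matrix with $n$ distinct eigenvalues.
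\end{example}

\section{Applications}\label{sec-app}

From now on $\operatorname{char}\kk=0$.

\subsection{Proof of Theorem \ref{intro-B}}\label{sec-pfB}
By Lemma \ref{lem-BY} and Corollary \ref{cor-min}, $\cV_{k}$ is non-empty if and only if $k>\Sd(\me)$. Together with \eqref{eq-FP}, this proves (2).

For a character $\theta$ of $H$, the winding automorphisms are
$$W_{l}(\theta)(h)=\sum\theta(h_{(1)})h_{(2)},\qquad W_{r}(\theta)(h)=\sum h_{(1)}\theta(h_{(2)}).$$
Let $\tau$ be either of them. It preserves $C$, and $\varepsilon\tau^{-1}=\theta S$. So $\tau(\me)=\Ker(\theta S|_{C})$ in both cases, and the two orbits coincide. Moreover, $\tau$ induces an algebra isomorphism $K\cong H/\tau(\me)H$. Hence $\Sd$ takes the value $\Sd(\me)$ on the orbit, and (1) follows.

Finally, $\m\in\cV_{\ell}$ means that $\Sd(\m)=\Sd(\me)$. Corollary \ref{cor-min} with $X=W$ shows that (i), (iii) and (iv) are equivalent. By \eqref{eq-adj} and Schur's Lemma, the direct sum in (ii) is isomorphic to $\soc(W\otimes W^{*})$. So (ii) is equivalent to (iii), which proves (3).\qed

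\subsection{Proof of Theorem \ref{intro-C}}\label{sec-pfC}
We use two standard facts. The algebra $C$ is reduced, by Cartier's Theorem \cite[Thm. 11.4]{Wa}. The antipode of a Noetherian affine PI Hopf algebra, such as $H$, is bijective \cite[Cor. 2]{Sk06}; hence duals of irreducible modules are irreducible.

Suppose that $H$ has the Chevalley property. Then so does $K$, and $W\otimes W^{*}$ is completely reducible for every irreducible $W$. By Theorem \ref{intro-B}, $\cV_{k}$ is empty for $k<\ell$ and equals $\maxSpec C$ for $k\geq\ell$. Since $C$ is affine and reduced, $D_{k}(H/C;\tr)$ and $MD_{k}(H/C;\tr)$ are both $C$ for $k<\ell$ and both $0$ for $k\geq\ell$.

Conversely, suppose that $K$ has the Chevalley property and that every discriminant ideal is $0$ or $C$. Then $\cV_{\ell}=\maxSpec C$, so $\Sd$ is constant. Let $X$ and $Y$ be irreducible $H$-modules. Write $X\cong W^{*}$, where $W$ is the dual space of $X$ with the action defined by $S^{-1}$. As $S^{-1}=S$ on the commutative Hopf algebra $C$, the irreducible modules $W$ and $X^{*}$ belong to the same fiber. By Corollary \ref{cor-min}, both $X\otimes X^{*}$ and $X^{*}\otimes X$ are completely reducible $K$-modules. By Lemma \ref{lem-key} (2), $X^{*}\otimes X\otimes Y$ is completely reducible.

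We finish with an argument of Serre \cite{Se}. An inclusion $N\subseteq X\otimes Y$ splits after applying $X^{*}\otimes-$, hence after applying $X\otimes X^{*}\otimes-$. The trivial module is a direct summand of $X\otimes X^{*}$, so the inclusion itself splits. Thus $X\otimes Y$ is completely reducible.\qed

\subsection{Existence of Cayley-Hamilton traces}
The following result is not used above. It shows that Theorems \ref{intro-B} and \ref{intro-C} apply to every pair satisfying (F). Its first assertion comes from the count that proved Theorem \ref{thm-socle}, with $K$ in place of $\overline{K}$.

\begin{proposition}[{\cite[Thm. 0.1]{HMQW}}]
Assume (F), and let $d=\dim K$. Then $H$ is a projective $C$-module of constant rank $d$. It is a Cayley-Hamilton Hopf algebra of degree $d$ for the Hattori-Stallings trace $\tr_{HS}$, which sends $a$ to the trace of left multiplication by $a$ on this projective module.
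\end{proposition}

\begin{proof}
Let $A=H/\m H$, let $W$ be a nonzero $A$-module, and let $E=\Hom_{\kk}(A_{A},\kk)$. Then $\dim\Hom_{A}(M,E)=\dim M$ for every $A$-module $M$. By \eqref{eq-adj},
$$d\dim W=\dim\Hom_{H}(K\otimes W,E)=\dim\Hom_{H}(K,E\otimes W^{*})=\dim A\,\dim W.$$
So every fiber has dimension $d$. By Nakayama's Lemma, for each $\m$ there are $f\in C\setminus\m$ and a surjection $C_{f}^{\oplus d}\to H_{f}$. It is bijective modulo every maximal ideal of $C_{f}$. Its kernel therefore lies in $(\Jac C_{f})^{\oplus d}$, which is zero because $C_{f}$ is affine and reduced. Thus $H$ is locally free of rank $d$.

As in \cite{HMQW}, the identities $\tr_{HS}(1)=d$ and \eqref{eq-CH} can be checked on each $H_{f}$. There they follow from the Cayley-Hamilton Theorem for $d\times d$ matrices over $C_{f}$.
\end{proof}

\end{document}
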